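\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{The cover formula for random submodular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cover formula of Linusson and W\"astlund gives the mean cost of
the cheapest $k$-assignment in a matrix of zeros and independent
exponential variables. Parisi's formula is a special case. We extend
the cover formula to every submodular flow problem with integer
demands on a complete directed graph with Poisson arc costs, and from
the mean to all moments. This determines the distribution of the
optimum in a class that includes minimum cost flows and assignments
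with both zeros and matroid constraints. We also prove that the class
is the largest possible: the formula holds for a set of net inflow
vectors, for all its translates and all weights, if and only if the
set is defined by a supermodular function.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Consider an $m$ by $n$ matrix with zeros in a set $Z$ of positions
and independent exponential variables of rate 1 elsewhere. For
$k\leq\min(m,n)$, a \emph{$k$-assignment} is a choice of $k$
positions in distinct rows and distinct columns. A set of rows and
columns is a \emph{cover} if its union contains $Z$. Let $d_{i,j}$
count the choices of $i$ rows and $j$ columns that extend to a cover
with fewer than $k$ members. Linusson and W\"astlund \cite{LW04}
proved that the cheapest $k$-assignment has mean cost
\begin{equation}\label{cover}
\frac1{mn}\sum_{i,j}\frac{d_{i,j}}{\binom{m-1}{i}\binom{n-1}{j}}.
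\end{equation}
This is the \emph{cover formula}. When $Z$ is empty and $k=m=n$ it
reduces to Parisi's sum $1+1/4+\dots+1/k^2$.

We replace the matrix by a network. Let $V$ be a finite set of
vertices with weights $\alpha_v,\beta_v\geq0$. For each ordered pair
$(i,j)$, with $i=j$ allowed, there are parallel arcs with tail $i$
and head $j$. Their costs form a Poisson process of rate
$\alpha_i\beta_j$ on $(0,\infty)$, independently for different pairs.
For a finite collection $H$ of arcs, let $\partial H(v)$ be the number
of its arcs with head $v$ minus the number with tail $v$. For any
vector $w$ we write $w(T)=\sum_{v\in T}w(v)$.

A \emph{demand function} is a map $q:2^V\to\Z\cup\{-\infty\}$ with
$q(\emptyset)=0$ and $q(V)\leq0$ which is supermodular, that is,
\[
q(T\cup U)+q(T\cap U)\geq q(T)+q(U).
\]
A \emph{$q$-flow} is a finite set $H$ of arcs such that
$\partial H(T)\geq q(T)$ for all $T\subseteq V$. Let $C(q)$ be the
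least total cost of a $q$-flow, or $\infty$ if there is none. This is
the \emph{submodular flow problem} of Edmonds and Giles \cite{EG77},
with arcs of capacity one.

Our formulas are stated in terms of a much simpler process. At each
vertex $v$, let \emph{tail tokens} arrive at rate $\alpha_v$ and
\emph{head tokens} at rate $\beta_v$, in independent Poisson
processes. Let $X_s(v)$ count the tail tokens up to time $s$, and
$Y_t(v)$ the head tokens up to time $t$. The \emph{deficiency} is
\begin{equation}\label{deficiency}
D(s,t)=\max_{T\subseteq V}\{q(T)-X_s(V\setminus T)-Y_t(T)\},
\qquad s,t\geq0.
\end{equation}

\begin{Thm}\label{T:mean}
For every demand function $q$ and all weights,
\[
E\,C(q)=E\operatorname{area}\{(s,t):D(s,t)>0\}.
\]
\end{Thm}

This is the case $N=1$ of our main result. Order the points of
$[0,\infty)^2$ coordinatewise. Let $\vol_N(D)$ be the Lebesgue
measure of the set of $N$-tuples $(p_1,\dots,p_N)$ of such points for
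which
\begin{equation}\label{tuples}
\#\{b:p_b\leq p_a\}\leq D(p_a)\qquad\text{for }a=1,\dots,N,
\end{equation}
and put $\vol_0(D)=1$. Notice that $\vol_N(D)$ depends only on the
positive part $D^+$.

\begin{Thm}[Moment formula]\label{T:moments}
For every demand function $q$, all weights and every integer $N\geq0$,
\begin{equation}\label{moments}
E\,C(q)^N=E\vol_N(D).
\end{equation}
\end{Thm}

Both identities hold in $[0,\infty]$. If the demand can be met using
pairs of positive rate, then $C(q)$ is at most a finite sum of gamma
variables. It then has a finite exponential moment, so
\eqref{moments} determines its distribution.

For matrices, Theorem \ref{T:moments} takes the following form.

\begin{Thm}\label{T:matrix}
Let a matrix have zeros in $Z$ and independent exponential entries of
rates $\alpha_i\beta_j$ elsewhere, with all weights positive. Let
$r_1$ and $r_2$ be the rank functions of matroids of rank at least
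$k$ on the rows and on the columns. Let $C$ be the least cost of a
$k$-assignment whose rows and columns are independent in these
matroids.

Mark row $i$ and column $j$ at independent exponential times of rates
$\alpha_i$ and $\beta_j$. Let $I_s$ be the set of rows marked by time
$s$, and $J_t$ the set of columns marked by time $t$. Then
$E\,C^N=E\vol_N(D)$ for all $N$, where
\begin{equation}\label{matrixD}
D(s,t)=k-\min\{r_1(I)+r_2(J):I\supseteq I_s,\ J\supseteq J_t,\
I\cup J\text{ is a cover}\}.
\end{equation}
\end{Thm}

To recover \eqref{cover}, take $N=1$, unit weights and free matroids.
The expected time for which $I_s$ equals a given set of $i<m$ rows is
\[
\int_0^\infty(1-e^{-s})^ie^{-(m-i)s}\,ds=\frac1{m\binom{m-1}{i}},
\]
and similarly for columns. Thus Theorem \ref{T:moments} $\Rightarrow$
Theorem \ref{T:matrix} $\Rightarrow$ \eqref{cover}.

Finally we determine how far Theorem \ref{T:mean} can be taken. Let
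$\Z_0^V=\{w\in\Z^V:w(V)=0\}$. For an arbitrary nonempty
$B\subseteq\Z_0^V$, let $C(B)$ be the least cost of a set $H$ of arcs
with $\partial H\in B$. Let a tail token at $i$ buy one arc from $i$
to a vertex of our choice, and a head token at $j$ one arc to $j$ from
a vertex of our choice. A collection of tokens \emph{suffices} for $B$
if some of them can buy a multiset $H$ with $\partial H\in B$. Let
$A(B)$ be the area of the set of $(s,t)$ for which $(X_s,Y_t)$ does
not suffice. For a demand function $q$ we put
\[
B(q)=\{w\in\Z_0^V:w(T)\geq q(T)\text{ for all }T\subseteq V\}.
\]

\begin{Thm}\label{T:converse}
For a nonempty set $B\subseteq\Z_0^V$ the following are equivalent.
\begin{enumerate}
\item[(i)] $E\,C(B-z)=E\,A(B-z)$ for all $z\in\Z_0^V$ and all weights
$\alpha,\beta\geq0$.
\item[(ii)] $B=B(q)$ for some demand function $q$.
\end{enumerate}
\end{Thm}

Section \ref{S:asymptotics} gives a formula for the second moment and
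a limit theorem for flows with prescribed supplies and demands.

\subsection{Outline of the proof}

Among the sets whose demand is met exactly by the optimal flow, there
is a largest one. In Section \ref{S:cores} we show that the flow is
also optimal when only the subsets of this set are constrained, and
that the token process has the same property. Consequently the two
sides of \eqref{moments} expand in the same triangular system.

In Section \ref{S:ghost} we use this system to compare the effect of
one extra arc with that of one extra token, see Theorem
\ref{T:ghost}. In Section \ref{S:proof} we express the two sides of
\eqref{moments} for the exponent $N+1$ as integrals of these two
effects for the exponent $N$, which proves the formula by induction.
Theorem \ref{T:converse} is proved in Section \ref{S:converse} by
placing all of the weight $\beta$ on a single vertex.

\subsection{Background}

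The limit $\pi^2/6$ for random assignment was predicted by M\'ezard
and Parisi \cite{MP85} and proved by Aldous \cite{A01}. The exact
formulas conjectured in \cite{P98,CS99} were proved in \cite{LW04}
and independently in \cite{NPS05}. Buck, Chan and Robbins
\cite{BCR02} introduced rates of product form, and the cover formula
was extended to such rates in \cite{LW03}.

W\"astlund \cite{W10} treated bipartite flows with vertex capacities,
expressing the mean as an area and the higher moments as volumes in a
two-dimensional urn process. Hessler and W\"astlund \cite{HW10}
extended this method to bipartite graphs with a polymatroid on each
side. These are the closest earlier results, and our token process
and the shape of \eqref{moments} are modelled on them. In those
problems the tails and the heads are constrained separately, so the
deficiency is a function of $s$ plus a function of $t$. A general
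demand function couples the two. Zeros in a matrix are one such
coupling, for which \cite{LW04,LW03} give the mean.

More recently W\"astlund \cite{W26} found a recursion for the moment
generating function of the $k$-assignment problem without zeros, and
Mordant \cite{Mo26} proved a central limit theorem for uniform costs.
We do not settle the conjecture of \cite{W26} on the complex zeros of
that generating function.

The extra vertex used below, and the integration over the cost of an
arc from it, come from W\"astlund's ghost vertex method
\cite{W09,W26}, which has roots in \cite{BCR02}. The idea of
forgetting and resampling an endpoint of an arc is also used there.
The nesting lemmas of those proofs are replaced here by Lemmas
\ref{L:flowcore} and \ref{L:tokencore}.

\section{Preliminaries}\label{S:prel}

\subsection{Poisson processes}

We use two standard facts, see \cite{LP17}. First, if independent
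Poisson processes with proportional intensities are merged, then
given the merged process, the origins of its points are independent,
with probabilities proportional to the intensities. Second, if $\Pi$
is a Poisson process with intensity measure $\lambda$ and $F\geq0$,
then the \emph{Mecke formula} holds:
\[
E\sum_{e\in\Pi}F(e,\Pi)=\int E\,F(e,\Pi+e)\,\lambda(de).
\]

\subsection{Supermodular functions}

The following is a special case of the theorem of Edmonds and Giles.

\begin{Thm}[\cite{EG77}]\label{T:EG}
In a finite directed graph, let $q$ be an integer valued supermodular
function on a family of vertex sets that is closed under union and
intersection. Consider the polytope of all assignments of values in
$[0,1]$ to the arcs for which the net inflow to each set $U$ of the
family is at least $q(U)$. All its vertices are integral.
\end{Thm}

Raising the value of a supermodular function at $\emptyset$ or at $V$
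preserves supermodularity. In particular we may replace $q(V)$ by $0$
without changing $B(q)$. The sets $B(q)$ are known as
\emph{M-convex sets}. We write $\chi_v$ for the unit vector at $v$.

\begin{Thm}[{\cite[Chapter 4]{Mu03}}]\label{T:Mconvex}
\mbox{}
\begin{enumerate}
\item[(a)] $B(q)$ is nonempty for every demand function $q$.
\item[(b)] If $q$ and $q'$ are demand functions with $q(V)=q'(V)=0$,
then $B(q)+B(q')=B(q+q')$.
\item[(c)] A nonempty $B\subseteq\Z_0^V$ is of the form $B(q)$ if and
only if, whenever $x,y\in B$ and $x(j)>y(j)$, there is an $i$ with
$x(i)<y(i)$ and $x-\chi_j+\chi_i\in B$.
\end{enumerate}
\end{Thm}

By (a), a $q$-flow exists almost surely when all weights are
positive, and $C(q)$ then has finite moments.

A function $f$ is submodular if $-f$ is supermodular. If $f$ is
submodular and nonnegative on the subsets of a set $S$, its zeros
among these subsets are closed under union. Hence if there is a zero,
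there is a largest one.

\begin{Lemma}\label{L:zero}
Let $f:2^V\to\Z\cup\{\infty\}$ be submodular and let
$T\subseteq S\subseteq V$. The following are equivalent.
\begin{enumerate}
\item $f\geq0$ on the subsets of $S$, and $T$ is its largest zero
among them.
\item $f\geq0$ on the subsets of $T$, $f(T)=0$, and $f(U)>0$ whenever
$T\subsetneq U\subseteq S$.
\end{enumerate}
If they hold, then $f(U)\geq f(U\cap T)$ for all $U\subseteq S$.
\end{Lemma}

\begin{proof}
Clearly (1) implies (2). Assume (2) and let $U\subseteq S$. Since
$f(T)=0$, we have $f(U)\geq f(U\cap T)+f(U\cup T)$. Both terms on the
right are nonnegative, and the second is positive unless
$U\subseteq T$. This gives (1) and the last assertion.
\end{proof}

\section{Combinatorics of the largest tight set}\label{S:cores}

This section is deterministic. Fix a demand function $q$. For
$S\subseteq V$, let $q_S$ agree with $q$ on the subsets of $S$ and be
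$-\infty$ elsewhere. This is again a demand function.

We introduce a \emph{ghost vertex} $*\notin V$ and put
$V^*=V\cup\{*\}$. The ghost may be the tail of an arc and may receive
tail tokens. Demands are still imposed only on subsets of $V$, so the
ghost lies outside every constrained set.

For $T\subseteq S\subseteq V$, call a multiset of vertices in
$V^*\setminus T$ \emph{$(T,S)$-loose} if, for every $U$ with
$T\subsetneq U\subseteq S$, more than $q(U)$ of its members lie
outside $U$.

\subsection{Flows}

Fix a collection of arcs with tails in $V^*$, heads in $V$ and
positive costs. Assume that it contains a $q$-flow, that only finitely
many costs lie below any bound, and that distinct finite sets of arcs
have distinct total costs.

Let $H_S$ be the cheapest $q_S$-flow and $C_S$ its cost. The function
$\partial H_S-q$ is submodular, nonnegative on the subsets of $S$, and
zero at $\emptyset$. Its zeros among the subsets of $S$ are called
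\emph{tight}. Let $K(S)$ be the largest tight set.

\begin{Lemma}\label{L:flowcore}
If $K(T)=T$, then exactly $q(T)$ arcs of $H_T$ have their tails
outside $T$. For $T\subseteq S$, we have $K(S)=T$ if and only if
$K(T)=T$ and these tails form a $(T,S)$-loose multiset. In that case
$H_S=H_T$.
\end{Lemma}

\begin{proof}
Every arc of $H_T$ has its head in $T$, since otherwise it could be
deleted. Hence for $U\supseteq T$, the number $\partial H_T(U)$ counts
the arcs of $H_T$ with tails outside $U$. This proves the first claim.
It also shows that $K(T)=T$ together with looseness is precisely
condition (2) of Lemma \ref{L:zero} for $f=\partial H_T-q$.

Suppose that this condition holds. By Lemma \ref{L:zero}, $H_T$ is a
$q_S$-flow. Every $q_S$-flow is a $q_T$-flow, so $H_S=H_T$, and the
same lemma gives $K(S)=T$.

Conversely, suppose that $K(S)=T$. If $H_T\neq H_S$, then $C_T<C_S$.
For small $\varepsilon>0$, the fractional flow
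$(1-\varepsilon)\one_{H_S}+\varepsilon\one_{H_T}$ meets the demand of
every $U\subseteq S$. Indeed, both flows do so if $U\subseteq T$, and
otherwise $H_S$ does so strictly. This fractional flow costs less than
$C_S$. By Theorem \ref{T:EG}, applied to the arcs of $H_S\cup H_T$,
some $q_S$-flow costs less than $C_S$, which is impossible. Thus
$H_T=H_S$, and Lemma \ref{L:zero} gives condition (2).
\end{proof}

\subsection{Tokens}

Fix tail tokens in $V^*$ and head tokens in $V$, arriving at distinct
positive times, with finitely many in each bounded interval. Assume
that each vertex of $V$ receives infinitely many tail tokens. Put
\[
D_S(s,t)=\max_{U\subseteq S}\{q(U)-X_s(V^*\setminus U)-Y_t(U)\}.
\]
This function is nonincreasing in $s$ and in $t$. Let $\tau_S$ be the
first $s$ with $D_S(s,0)\leq0$. It is finite since $q(V)\leq0$.

We have $D_S(0,0)\geq q(\emptyset)=0$, and each token lowers $D_S$ by
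at most one. Hence $D_S(\tau_S,0)=0$. The submodular function
\[
g_S(U)=X_{\tau_S}(V^*\setminus U)-q(U)
\]
therefore has minimum zero over the subsets of $S$. Let $K'(S)$ be
its largest zero among them.

\begin{Lemma}\label{L:tokencore}
If $K'(T)=T$, then exactly $q(T)$ tail tokens arrive outside $T$
during $[0,\tau_T]$. For $T\subseteq S$, we have $K'(S)=T$ if and only
if $K'(T)=T$ and the locations of these tokens form a $(T,S)$-loose
multiset. In that case $\tau_S=\tau_T$ and $D_S^+=D_T^+$.
\end{Lemma}

\begin{proof}
The first claim says that $g_T(T)=0$. Moreover, $K'(T)=T$ together
with looseness is condition (2) of Lemma \ref{L:zero} for $g_T$.

Suppose that this condition holds. Then $g_T\geq0$ on the subsets of
$S$, so $\tau_S\leq\tau_T$. The reverse inequality follows from
$D_S\geq D_T$. Hence $g_S=g_T$, and $K'(S)=T$ by Lemma \ref{L:zero}.

Conversely, suppose that $K'(S)=T$. Let $s\leq\tau_S$, and let
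$U\subseteq S$ have $q(U)>-\infty$. In the maximum defining
$D_S(s,t)$, the term for $U\cap T$ minus the term for $U$ equals
\[
g_S(U)-g_S(U\cap T)+(X_{\tau_S}-X_s)(U\setminus T)+Y_t(U\setminus T).
\]
This is nonnegative by Lemma \ref{L:zero}. Thus $D_S(s,t)=D_T(s,t)$
for all $s\leq\tau_S$ and all $t$. It follows that $\tau_T=\tau_S$.
For larger $s$ both functions are nonpositive, so $D_S^+=D_T^+$.
Finally $g_T=g_S$ satisfies condition (2) by Lemma \ref{L:zero}.
\end{proof}

\section{The use of a ghost arc in the optimal flow}\label{S:ghost}

We return to the random model, and assume in this section that all
weights are positive. The assumptions of Section \ref{S:cores} then
hold almost surely, also after adding one fixed arc or token at the
ghost. Fix an integer $N\geq0$.

Let $e=(j,x)$ be an additional arc from $*$ to $j$ of cost $x$, and
write $E_e$ for expectation in the network with this arc added. Define
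\[
G_N(q)=\sum_{j\in V}\beta_j\int_0^\infty
E_{(j,x)}\bigl[C_V^N;\ (j,x)\in H_V\bigr]\,dx.
\]
For the token process, let $D^u(s,t)=D(s,t)-\one\{s\geq u\}$, with $D$
as in \eqref{deficiency}, and define
\[
G'_N(q)=\int_0^\infty E\bigl[\vol_N(D^u);\ D(u,0)\geq1\bigr]\,du.
\]
The following comparison takes the place of the Row Inclusion Theorem
of \cite{LW04}.

\begin{Thm}\label{T:ghost}
Suppose that \eqref{moments} holds for the exponent $N$ and all demand
functions on $V$. Then $G_N(q)=G'_N(q)$ for every demand function $q$.
\end{Thm}

Fix $q$, and let $\F$ be the family of sets $T\subsetneq V$ with
$q(T)\geq0$. For $T\in\F$, put $a_T=\alpha(V\setminus T)>0$, and let
$\mu_T$ be the probability distribution $\alpha_i/a_T$ on
$V\setminus T$. For $S\supseteq T$, let $\pi(T,S)$ be the probability
that $q(T)$ independent samples from $\mu_T$ form a $(T,S)$-loose
multiset. Then $\pi(T,T)=1$. If $q(T)\geq1$, let $\pi^*(T)$ be the
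probability that $*$ together with $q(T)-1$ such samples is
$(T,V)$-loose. Finally, with nothing added at the ghost, define
\[
W(T)=E\bigl[C_T^N;\ K(T)=T\bigr],\qquad
W'(T)=E\bigl[\vol_N(D_T);\ K'(T)=T\bigr].
\]

By the \emph{$T$-reduced} process we mean the process of arcs, or of
tokens, in which all tails or tail tokens outside $T$ are moved to one
common vertex outside $T$. The reduced arcs determine which arcs
belong to $H_T$, and hence also $C_T$ and $K(T)$. The reduced tokens
determine $D_T$, $\tau_T$ and $K'(T)$. Given the reduced process, the
forgotten locations are independent samples from $\mu_T$, except that
of an arc or token added at the ghost.

\begin{Lemma}\label{L:triangular}
For every $S\in\F$,
\[
E\,C_S^N=\sum_{T\in\F,\ T\subseteq S}\pi(T,S)W(T),\qquad
E\vol_N(D_S)=\sum_{T\in\F,\ T\subseteq S}\pi(T,S)W'(T).
\]
\end{Lemma}

\begin{proof}
Split the first expectation according to $T=K(S)$. By Lemma
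\ref{L:flowcore}, only sets $T\in\F$ occur, and on this event
$C_S=C_T$. The event is the intersection of $\{K(T)=T\}$ with the
looseness of $q(T)$ tails. Given the $T$-reduced process, with
$K(T)=T$, looseness has probability $\pi(T,S)$. This proves the first
identity. The second follows in the same way from Lemma
\ref{L:tokencore}, since $\vol_N(D_S)=\vol_N(D_T)$ when $K'(S)=T$.
\end{proof}

\begin{Lemma}\label{L:ghost}
With sums over the sets $T\in\F$ such that $q(T)\geq1$,
\[
G_N(q)=\sum_T\frac{q(T)\pi^*(T)}{a_T}\,W(T),\qquad
G'_N(q)=\sum_T\frac{q(T)\pi^*(T)}{a_T}\,W'(T).
\]
\end{Lemma}

\begin{proof}
Add the arc $e=(j,x)$, and suppose that $e\in H_V$ and $K(V)=T$. By
Lemma \ref{L:flowcore}, $H_V=H_T$, and $e$ is one of the $q(T)$ arcs
of this flow with tails outside $T$. Hence $q(T)\geq1$, and in
particular $T\neq V$. Conditioning on the $T$-reduced process gives
\[
E_e\bigl[C_V^N;\ e\in H_V,\ K(V)=T\bigr]
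=\pi^*(T)\,E_e\bigl[C_T^N;\ e\in H_T,\ K(T)=T\bigr].
\]
In the reduced process, the arcs with tails outside $T$ have intensity
$a_T\beta_j\,dx$, and $e$ is an additional arc of this kind. By the
Mecke formula,
\begin{multline*}
a_T\sum_j\beta_j\int_0^\infty
E_{(j,x)}\bigl[C_T^N;\ (j,x)\in H_T,\ K(T)=T\bigr]\,dx\\
=E\bigl[C_T^N\cdot\#\{\text{arcs of $H_T$ with tail outside $T$}\};\
K(T)=T\bigr]=q(T)W(T).
\end{multline*}
Summing over $T$ proves the first identity.

Now add a tail token at $*$ at time $u$, and write $E_u$ for the
corresponding expectation. In the enlarged process $D_V=D^u$. Since
$D^u$ and $D$ agree for $s<u$, the event $D(u,0)\geq1$ coincides
almost surely with the event $u\leq\tau_V$ in the enlarged process.
If this event occurs and $K'(V)=T$, then the new token is one of the
$q(T)$ tokens of Lemma \ref{L:tokencore}. So again $q(T)\geq1$ and
$T\neq V$. By that lemma,
\begin{multline*}
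E_u\bigl[\vol_N(D_V);\ u\leq\tau_V,\ K'(V)=T\bigr]\\
=\pi^*(T)\,E_u\bigl[\vol_N(D_T);\ u\leq\tau_T,\ K'(T)=T\bigr].
\end{multline*}
Tail tokens outside $T$ arrive at rate $a_T$, and when $K'(T)=T$
exactly $q(T)$ of them arrive during $[0,\tau_T]$. The Mecke formula
therefore gives
\[
a_T\int_0^\infty E_u\bigl[\vol_N(D_T);\ u\leq\tau_T,\ K'(T)=T\bigr]\,du
=q(T)W'(T).
\]
This proves the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ghost}]
By the hypothesis applied to $q_S$, we have
$E\,C_S^N=E\vol_N(D_S)<\infty$ for every $S\in\F$. Since
$\pi(S,S)=1$, Lemma \ref{L:triangular} and induction on $|S|$ give
$W(S)=W'(S)$ for all $S\in\F$. Now apply Lemma \ref{L:ghost}.
\end{proof}

\section{Proof of the moment formula}\label{S:proof}

If $y$ is a nonnegative integer vector on $V$, then $q-y$ is a demand
function. We show that the two sides of \eqref{moments} are obtained
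from $G_N$ and $G'_N$ by the same integration.

\begin{Lemma}\label{L:integrate}
If all weights are positive, then for every $N\geq0$,
\begin{align}
E\,C(q)^{N+1}&=(N+1)\int_0^\infty E\,G_N(q-Y_t)\,dt,\label{intC}\\
E\vol_{N+1}(D)&=(N+1)\int_0^\infty E\,G'_N(q-Y_t)\,dt.\label{intD}
\end{align}
\end{Lemma}

\begin{proof}
A set of ordinary arcs forms a $q$-flow together with the ghost arc
$(j,x)$ if and only if it is a $(q-\chi_j)$-flow. Apart from ties, the
ghost arc is therefore used exactly when $x<C(q)-C(q-\chi_j)$, and the
optimal cost is then $x+C(q-\chi_j)$. Integration over $x$ gives
\begin{equation}\label{difference}
(N+1)G_N(q)=\sum_j\beta_j\,E\bigl[C(q)^{N+1}-C(q-\chi_j)^{N+1}\bigr].
\end{equation}
Take the head tokens independent of the arcs. The function
$t\mapsto C(q-Y_t)^{N+1}$ is nonincreasing, and it vanishes for large
$t$ since the empty flow eventually meets all demands. Hence
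$C(q)^{N+1}$ is the sum of its downward jumps. By the Mecke formula
for the head tokens,
\[
E\,C(q)^{N+1}=\int_0^\infty\sum_j\beta_j\,
E\bigl[C(q-Y_t)^{N+1}-C(q-Y_t-\chi_j)^{N+1}\bigr]\,dt.
\]
Together with \eqref{difference} this proves \eqref{intC}.

Almost every tuple of $N+1$ points has a unique point $(u,t)$ with
least second coordinate, and there are $N+1$ choices for its index.
For this point, \eqref{tuples} says that $D(u,t)\geq1$. It contributes
one to the count in \eqref{tuples} for another point exactly when the
first coordinate of that point is at least $u$. Thus
\[
\vol_{N+1}(D)=(N+1)\int_0^\infty\!\!\int_0^\infty
\one\{D(u,t)\geq1\}\vol_N\bigl(D^u(\cdot,t+\cdot)\bigr)\,du\,dt.
\]
Given $Y_t$, the function $D(\cdot,t+\cdot)$ is distributed as the
deficiency of $q-Y_t$. Taking expectations proves \eqref{intD}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:mean} and \ref{T:moments}]
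Suppose first that all weights are positive. Formula \eqref{moments}
is trivial for $N=0$. If it holds for $N$ and all demand functions,
then by Theorem \ref{T:ghost} and Lemma \ref{L:integrate} it holds for
$N+1$.

For general weights, add $\varepsilon$ to every $\alpha_v$ and
$\beta_v$, and let $\varepsilon$ decrease to zero along a sequence.
Couple the Poisson processes so that they decrease to the original
ones. Almost surely, each bounded range of costs or times eventually
contains no additional point. A flow of cost at most $M$ uses only
arcs of cost at most $M$, so the optimal costs increase to $C(q)$. At
each point the deficiencies increase and are eventually equal to $D$,
so the volumes increase to $\vol_N(D)$. Monotone convergence gives
\eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:matrix}]
Let $V$ be the disjoint union of the set $V_1$ of rows and the set
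$V_2$ of columns. Put $\beta=0$ on $V_1$ and $\alpha=0$ on $V_2$. For
$(i,j)\notin Z$, take the matrix entry to be the cost of the cheapest
arc from $i$ to $j$.

To a set $T$ we associate $I=T\cap V_1$ and $J=V_2\setminus T$. Put
$q(T)=k-r_1(I)-r_2(J)$ if $I\cup J$ is a cover, and $q(T)=-\infty$
otherwise. The sets $T$ that give covers are closed under union and
intersection, and rank functions are submodular, so $q$ is
supermodular. Its values at $\emptyset$ and $V$ are nonpositive. We
raise $q(\emptyset)$ to $0$ and obtain a demand function. For a set
$H$ of arcs,
\begin{equation}\label{uncovered}
\partial H(T)=\#\{(i,j)\in H:i\notin I,\ j\notin J\}
-\#\{(i,j)\in H:i\in I,\ j\in J\}.
\end{equation}

Consider a $k$-assignment with independent rows and columns. It has
at most $r_1(I)$ positions in the rows of $I$ and at most $r_2(J)$ in
the columns of $J$. By inclusion and exclusion, the right side of
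\eqref{uncovered}, evaluated on its $k$ positions, is at least
$k-r_1(I)-r_2(J)$. If $I\cup J$ is a cover, deleting the positions in
$Z$ cannot decrease this quantity. The remaining positions therefore
give a $q$-flow, and $C(q)\leq C$.

Conversely, let $H$ be a $q$-flow. We use the matroid form of
K\"onig's theorem \cite{AD71}: within a given set of positions, the
largest assignment with independent rows and columns has size equal
to the minimum of $r_1(I)+r_2(J)$ over all $I\cup J$ covering these
positions. If $I\cup J$ covers both $Z$ and $H$, then
\eqref{uncovered} gives
\[
0\geq\partial H(T)\geq q(T)\geq k-r_1(I)-r_2(J).
\]
So the positions of $H$ and $Z$ contain an admissible $k$-assignment,
and $C\leq C(q)$.

Finally, $\{I_s\}$ and $\{J_t\}$ can be realized as the supports of
$X_s$ and $Y_t$. The positive part of \eqref{deficiency} is the
positive part of the maximum, over covers, of
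\[
k-r_1(I)-r_2(J)-X_s(V_1\setminus I)-Y_t(V_2\setminus J).
\]
Adding a marked row to $I$ or a marked column to $J$ does not decrease
this expression. Hence \eqref{deficiency} and \eqref{matrixD} have the
same positive part, and Theorem \ref{T:moments} applies.
\end{proof}

\section{Necessity of supermodularity}\label{S:converse}

We first check that the two descriptions of the token region agree.

\begin{Lemma}\label{L:suffice}
The tokens $(X_s,Y_t)$ suffice for $B(q)$ if and only if
$D(s,t)\leq0$.
\end{Lemma}

\begin{proof}
The terms for $\emptyset$ and $V$ in \eqref{deficiency} are never
positive, so we may assume that $q(V)=0$. Define demand functions
\[
\rho_i(T)=\chi_i(T)-\one\{T\neq\emptyset\},\qquad
\sigma_j(T)=\one\{T=V\}-\chi_j(T).
\]
They vanish at $V$, and
\[
B(\rho_i)=\{\chi_i-\chi_v:v\in V\},\qquad
B(\sigma_j)=\{\chi_v-\chi_j:v\in V\}.
\]
These sets consist of the negatives of the inflow vectors that a tail
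token at $i$ and a head token at $j$ can buy. An unused token is
equivalent to a loop. By Theorem \ref{T:Mconvex}(b), the tokens
therefore suffice if and only if
\[
0\in B\Bigl(q+\sum_iX_s(i)\rho_i+\sum_jY_t(j)\sigma_j\Bigr).
\]
This says that $q(T)-X_s(V\setminus T)-Y_t(T)\leq0$ for all
$T\neq\emptyset,V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
Since $B(q)-z=B(q-z)$, Theorem \ref{T:mean} and Lemma \ref{L:suffice}
show that (ii) implies (i). Assume (i). We verify the exchange
property of Theorem \ref{T:Mconvex}(c) in two steps.

Step 1: \emph{Let $j\in V$, $x,x'\in B$ and $z\in\Z_0^V$. If
$x(v)\leq z(v)\leq x'(v)$ for all $v\neq j$, then $z\in B$.}

Take $\alpha=\beta=\chi_j$. The vector $x'-z$ is the inflow vector of
a multiset of arcs with tail $j$, and $x-z$ is that of a multiset of
arcs with head $j$. So a fixed number of tail tokens suffices for
$B-z$, and so does a fixed number of head tokens. Hence $A(B-z)$ is at
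most a product of two independent gamma variables. By (i),
$E\,C(B-z)<\infty$. But all arcs of the random network are loops, so
$0\in B-z$.

Step 2: \emph{Let $x,y\in B$ with $x(j)>y(j)$. Then there is an $i$
with $x(i)<y(i)$ and $x-\chi_j+\chi_i\in B$.}

Define $z\in\Z_0^V$ by $z(v)=\max(x(v),y(v))$ for $v\neq j$. Then
$x-z$ is the inflow vector of $a=x(j)-z(j)$ arcs with head $j$, and
$y-z$ is that of $b=y(j)-z(j)<a$ such arcs. Take $\beta=\chi_j$,
$\alpha_j=0$ and $\alpha_v=1$ for $v\neq j$. All random arcs now have
head $j$. Couple the arcs and the tail tokens so that an arc with tail
$v$ and cost $s$ is a token at $v$ at time $s$.

Let $H$ be the cheapest set of arcs with $\partial H\in B-z$. List its
costs in decreasing order as $c_0,c_1,\dots$, with $c_h=0$ for
$h\geq|H|$. Let $\theta_h$ be the first $s$ at which $X_s$ together
with $h$ head tokens suffices for $B-z$. The head tokens can buy the
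$h$ most expensive arcs of $H$, so $\theta_h\leq c_h$. The number of
head tokens stays equal to $h$ for an independent time of mean 1.
Therefore
\[
\sum_{h\geq0}E\,\theta_h=E\,A(B-z)=E\,C(B-z)=\sum_{h\geq0}E\,c_h<\infty.
\]
It follows that almost surely $\theta_h=c_h$ for all $h$. Since
$y\in B$, we have $\theta_b=0$, and thus $|H|\leq b$.

With positive probability, the $a$ cheapest arcs of the network have
inflow vector $x-z$. On this event $c_0=\theta_0$ is at most the
largest of their costs, so $H$ is a subset of these $a$ arcs. The
subset is proper since $b<a$. Hence $x'=z+\partial H$ is an element of
$B$, different from $x$, with $x(v)\leq x'(v)\leq z(v)$ for all
$v\neq j$. Choose $i\neq j$ with $x(i)<x'(i)$. Then $x(i)<z(i)=y(i)$,
and $x-\chi_j+\chi_i\in B$ by Step 1.
\end{proof}

\section{Asymptotic results}\label{S:asymptotics}

Write $C=C(q)$, and let $A$ be the area of the region $\{D>0\}$. Every
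point of a tuple satisfying \eqref{tuples} lies in this region, so
$E\,C^N\leq E\,A^N$ for all $N$. Two points of the region violate
\eqref{tuples} exactly when they are comparable and $D=1$ at the
larger one. Since $D$ is nonincreasing, we obtain
\begin{equation}\label{second}
E\,C^2+2E\iint_{\{D=1\}}st\,ds\,dt=E\,A^2.
\end{equation}
In particular $\var C\leq\var A$ whenever $E\,A^2<\infty$. Thus
convergence of the area to a constant in $L^2$ implies the same
convergence of the cost.

As an application, let all weights be 1, and let $q(T)=b(T)$ for a
vector $b\in\Z_0^V$. A $q$-flow is then a set of arcs with net inflow
exactly $b(v)$ at each vertex. This is the ordinary minimum cost flow
problem, in which flow may pass through any vertex. The deficiency is
a sum of independent terms,
\begin{equation}\label{flowD}
D(s,t)=\sum_{v\in V}\max\bigl(b(v)-Y_t(v),\,-X_s(v)\bigr).
\end{equation}

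\begin{Thm}\label{T:limit}
Let $|V|=n\to\infty$. Suppose that $|b(v)|\leq M$ for a fixed integer
$M$, and that the empirical distribution of the numbers $b(v)$
converges to the law of a random variable $\xi$. Then $C$ converges in
$L^2$ to the finite constant
\[
\operatorname{area}\bigl\{(s,t)\in[0,\infty)^2:
E\,|\xi+P_s-P'_t|>s+t\bigr\},
\]
where $P_s$ and $P'_t$ are Poisson variables of means $s$ and $t$,
independent of each other and of $\xi$.
\end{Thm}

\begin{proof}
We have $E\,\xi=0$. By \eqref{flowD} and the law of large numbers,
$D(s,t)/n$ converges in probability to
\[
\varphi(s,t)=E\max(\xi-P'_t,-P_s)
=\tfrac12\bigl(E\,|\xi+P_s-P'_t|-s-t\bigr).
\]
For $t>0$ we have $\partial\varphi/\partial s=-\Pr(P'_t>\xi+P_s)<0$,
so the set $\{\varphi=0\}$ has area zero. Hence
$\one\{D(s,t)>0\}\to\one\{\varphi(s,t)>0\}$ in $L^2$ for almost every
$(s,t)$.

To dominate this convergence, let $n_1$ count the vertices with
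$X_s(v)\leq M$, and $n_2$ those with $Y_t(v)\geq1$. These are
independent binomial variables. Since $b(V)=0$,
\[
D(s,t)=\sum_v\max\bigl(-Y_t(v),\,-b(v)-X_s(v)\bigr)\leq(M+1)n_1-n_2.
\]
As $E[1/(n_2+1)]\leq1/((n+1)(1-e^{-t}))$, we get
\[
\Pr(D(s,t)>0)\leq E\,\frac{(M+1)n_1}{n_2+1}
\leq\frac{(M+1)\Pr(P_s\leq M)}{1-e^{-t}}.
\]
The same bound with $s$ and $t$ interchanged follows directly from
\eqref{flowD}. Therefore, for all $n$,
\[
\bigl\|\one\{D(s,t)>0\}\bigr\|_2\leq
\left(\frac{(M+1)\Pr(P_{\max(s,t)}\leq M)}{1-e^{-\min(s,t)}}\right)^{1/2}.
\]
The right side is integrable over the quadrant. In the limit it also
bounds $\one\{\varphi>0\}$, so the region $\{\varphi>0\}$ has finite
area. By Minkowski's inequality and dominated convergence, $A$
converges in $L^2$ to this area. By Theorem \ref{T:mean} and
\eqref{second}, so does $C$.
\end{proof}

\end{document}
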